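# All rational rogue waves in spinor Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every solution of the integrable $F=1$ spinor model, and more generally of the $n\times n$ focusing matrix nonlinear Schrödinger equation, that is rational in the space variable. Nothing is assumed about its background, its regularity or its construction. On an unmagnetized background, the spinor rogue waves form exactly one connected family for each pair of integers $N_1\ge N_2\ge0$. This family has real dimension $4N_1+2N_2$ and is given by an explicit formula with unique parameters. For $N_1\ge1$ its generic member cannot be reduced to scalar waves. The three families of Li, Prinari and Biondini make up the order $(1,0)$ and a hypersurface in the order $(1,1)$. On a magnetized background, every rational solution decouples into scalar ones. We also obtain the sharp peak density in every order, and we show that all these waves carry zero excess spin.

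## I. Introduction

In an optically trapped Bose-Einstein condensate (BEC) the atomic spin is a dynamical variable, and an $F=1$ condensate is described by three coupled wave functions. Ieda, Miyakawa and Wadati [1] found that, in one dimension and for a special ratio of the couplings, the mean-field equations become a focusing nonlinear Schrödinger (NLS) equation for a symmetric $2\times2$ matrix. Its inverse scattering transform on a non-zero background was developed in Refs. [2,3].

Rogue waves on such a background are modeled by rational solutions. For the scalar NLS equation these are the Peregrine soliton [4] and its higher-order analogues [5–9], whose maximal height in order $N$ is $2N+1$ [5,10]. Large families are also known for vector NLS systems [11,12]. In the spinor model a rogue wave was found by Qin and Mu [13], and Darboux transformations that generate further solutions of matrix systems are given in Refs. [14,15]. These works construct solutions, but they do not decide which others exist.

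The closest work is that of Li, Prinari and Biondini [16]. They classified the one-soliton solutions on a background proportional to a unitary matrix. As limits they obtained three inequivalent families of rogue waves (their classes A, B and D), all with zero total spin. They also asked what happens without the constraint on the background.

This work has three aims. The first is to replace that list by a classification of all orders, with unique parameters and a criterion for reducibility (Theorems 1 and 3). The second is to prove that the classification is complete, with no constraint on the background (Theorem 2). The third is to find the peak heights and the spin of all these waves (Theorem 4 and Sec. IV).

Several tools are classical. The dressing method is due to Zakharov and Shabat [17]; we use it in loop-group form [18], with lattices as in Ref. [19]. Rational solutions of the Korteweg-de Vries equation were classified in Ref. [20]. The link between trivial monodromy and Darboux transformations goes back to Ref. [21]; see Ref. [22] for matrix Schrödinger operators and Ref. [23] for a related characterization of AKNS potentials. Lemma 4 is an elementary case of the decomposition of modules over quadratic orders [24].

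## II. Spinor BEC model and its dressing

### II.A Lax pair

The model is

$$i\Phi_t+\Phi_{xx}+2\Phi\Phi^\dagger\Phi=0,\qquad \Phi=\begin{pmatrix}\phi_1&\phi_0\\ \phi_0&\phi_{-1}\end{pmatrix}.\tag{1}$$

We allow $\Phi$ to be any $n\times n$ matrix, and impose $\Phi^T=\Phi$ when needed. Equation (1) is preserved by direct sums, by $\Phi\mapsto c\,\Phi(cx,c^2t)$ for $c>0$, and by $\Phi\mapsto W_1\Phi W_2$ for unitary $W_1,W_2$. Removing a factor $e^{2it}$ gives

$$i\Phi_t+\Phi_{xx}+2(\Phi\Phi^\dagger-I)\Phi=0.\tag{2}$$

Equations (1) and (2) are the compatibility conditions, for $\nu=0$ and $\nu=1$ respectively, of

$$\psi_x=U\psi,\quad\psi_t=V\psi,\qquad U=-ik\sigma+Q,\quad V=2kU+i\sigma(Q_x-Q^2-\nu I),\tag{3}$$

where

$$\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad Q=\begin{pmatrix}0&\Phi\\-\Phi^\dagger&0\end{pmatrix}.$$

Subscripts $11$, $12$, etc. refer to these $n\times n$ blocks. The fundamental solution $\psi$ equal to $I$ at a base point is entire in $k$, and $\psi(\bar k)^\dagger\psi(k)=I$.

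For the solution $\Phi=I$ of Eq. (2) we write $Q_0$, $U_0$, $\psi_0$, with base point at the origin. Then

$$U_0^2=z^2I,\qquad z^2:=-(k^2+1),\qquad\psi_0=e^{(x+2kt)U_0}.$$

### II.B Lattices and dressing factors

Let $\mathcal O=\mathbb C[[k-i]]$, let $\mathcal K$ be its field of fractions, and let $\Lambda_0=\mathcal O^{2n}$. A *lattice* is a finitely generated $\mathcal O$-submodule that spans $\mathcal K^{2n}$.

A *dressing factor* is a rational matrix $G(k)=I+G_1/k+\cdots$, with poles at most at $\pm i$, such that $G(\bar k)^\dagger G(k)=I$. Dressing factors form a group. The simplest is the scalar $b=(k-i)/(k+i)$. The next three lemmas are proved in Appendix I.

**Lemma 1.** For each lattice $L$ there is exactly one dressing factor $G[L]$ with $G[L]L=\Lambda_0$. One has $G[(k-i)^{-m}L]=b^mG[L]$. If $L\supset\Lambda_0$, the following also hold.

(a) Let $L/\Lambda_0\cong\bigoplus_j\mathcal O/(k-i)^{N_j}$. Then $G[L]$ is a product of factors $I+(b-1)P_m$, $m\ge1$, where $P_m$ is an orthogonal projector of rank $\#\{j:N_j\ge m\}$.

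(b) Let the columns of $F(k)=\sum_{p\ge0}F_p(k-i)^{-p-1}$ be a basis of $L/\Lambda_0$ over $\mathbb C$. Then

$$G[L]^{-1}=I+iF(k)M^{-1}F_0^\dagger,\qquad M=\sum_{p,q}\binom{p+q}{p}\frac{i^{\,q-p}}{2^{p+q+1}}F_p^\dagger F_q>0.\tag{4}$$

**Lemma 2.** Let $\Phi$ solve Eq. (2) on a rectangle, and let $G=G[\psi L]$. Then $G\psi$ solves the Lax pair with potential $\tilde\Phi=\Phi+2i(G_1)_{12}$. In particular $\tilde\Phi$ solves Eq. (2). Moreover,

$$2i\,\partial_x(G_1)_{11}=\tilde\Phi\tilde\Phi^\dagger-\Phi\Phi^\dagger.\tag{5}$$

We call $\tilde\Phi$ the *dressing of $\Phi$ by $L$*.

**Lemma 3.** In the setting of Lemma 2, let $R(x,t,k)=-ik\sigma+O(1)$ be rational in $k$, with finite poles at most at $\pm i$, and let

$$R_x=[U,R],\qquad R_t=[V,R],\qquad R^2=z^2I,\qquad R(\bar k)^\dagger=-R(k).\tag{6}$$

If $RL\subset L$ at the base point, then $\tilde\Phi$ is a constant unitary matrix, and $GRG^{-1}$ is its Lax matrix $\tilde U$.

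## III. Classification of rational solutions

### III.A Unit background: orders and parameters

Near $k=i$ we have $k=i\sqrt{1+z^2}$, so $\mathcal O=\mathbb C[[z^2]]$. We identify $\mathbb C((z))^n$ with $\mathcal K^{2n}$ by

$$f_0+zf_1\ \longleftrightarrow\ \begin{pmatrix}f_0+\mu f_1\\ f_0-\mu f_1\end{pmatrix},\qquad f_0,f_1\in\mathcal K^n,\quad\mu=1-ik.\tag{7}$$

Since $z^2=\mu(\mu-2)$, the matrix $U_0$ becomes multiplication by $z$. Also $\Lambda_0=\mathbb C[[z]]^n$, and $\psi_0$ becomes the scalar $e^{z(x+2kt)}$.

An *order* is a list $\mathbf N=(N_1\ge\dots\ge N_n\ge0)$ of integers. Put

$$\ell_N=z^{-N}\mathcal O+z^{N+1}\mathcal O,\qquad L_{\mathbf N}=\ell_{N_1}\oplus\dots\oplus\ell_{N_n},\qquad\mathcal G=GL_n(\mathbb C[[z]]).$$

**Lemma 4.** Let $L$ be an $\mathcal O$-lattice in an $n$-dimensional vector space over $\mathbb C((z))$. Then $L=\bigoplus_j\ell_{N_j}e_j$ for some basis $e_j$ and a unique order $\mathbf N$.

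*Proof.* The module $L^+=L+zL$ is a $\mathbb C[[z]]$-lattice, and $L$ maps onto $L^+/zL^+$. Hence $L^+$ has a $\mathbb C[[z]]$-basis $u_j\in L$. It follows that $L=\bigoplus\mathcal Ou_j\oplus zL'$, where $L'\subset\bigoplus\mathcal Ou_j$ has full rank.

By the elementary divisor theorem, a change of the $u_j$ over $\mathcal O$ gives $L'=\bigoplus z^{2N_j}\mathcal Ou_j$. Take $e_j=z^{N_j}u_j$. The order is unique because $L^+/L\cong\bigoplus\mathcal O/z^{2N_j}\mathcal O$. ∎

For $g\in\mathcal G$, we define $\Phi_{\mathbf N,g}$ as the dressing of $I$ by $gL_{\mathbf N}$.

**Explicit formula.** The matrix $H=i\sigma U_0/(k+i)$ is a dressing factor, and $G[z^{-1}L]=\sigma G[L]\sigma H$. Since $(H_1)_{12}=iI$, replacing $L$ by $z^{-1}L$ only changes the sign of the dressing of $I$. The lattice $z^{-N_1}gL_{\mathbf N}$ contains $\Lambda_0$, so Eq. (4) gives

$$\Phi_{\mathbf N,g}=(-1)^{N_1}\big[I+2(F_0M^{-1}F_0^\dagger)_{12}\big].\tag{8}$$

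Here the $nN_1$ columns of $F$ are the principal parts at $k=i$, under (7), of

$$e^{z(x+2kt)}z^{p}g(z)e_j,\qquad p<0,\quad z^{p+N_1}\in\ell_{N_j},$$

with $e_j$ the standard basis. Their coefficients are polynomials in $x$ and $t$.

**Stabilizer.** Comparing exponents shows that a matrix $h(z)$ maps $L_{\mathbf N}$ into itself exactly when

$$h_{ij}\in z^{|N_i-N_j|}\mathcal O+z^{N_i+N_j+1}\mathcal O\quad\text{for all }i,j.\tag{9}$$

These matrices form an algebra $\mathcal A_{\mathbf N}$. Its group of units $\Gamma_{\mathbf N}$ is the stabilizer of $L_{\mathbf N}$ in $\mathcal G$. Condition (9) excludes exactly $\max(N_i,N_j)$ of the powers $z^m$, $m\ge0$.

We write $g^*(z)=g(-z)^T$ and $\mathcal U=\{g\in\mathcal G:g^*g=I\}$.

**Theorem 1.**

(a) $\Phi_{\mathbf N,g}$ is a rational solution of Eq. (2) without real singularities. It equals $I+O(1/r)$ as $r=\sqrt{x^2+t^2}\to\infty$.

(b) $\Phi_{\mathbf N,g}=\Phi_{\mathbf N',g'}$ if and only if $\mathbf N=\mathbf N'$ and $g^{-1}g'\in\Gamma_{\mathbf N}$. The waves of order $\mathbf N$ thus correspond one-to-one to the points of $\mathcal G/\Gamma_{\mathbf N}$, a connected manifold of complex dimension $\sum_j(2n-2j+1)N_j$.

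(c) The symmetric waves are those for which $g$ can be chosen in $\mathcal U$. They correspond one-to-one to the points of $\mathcal U/(\mathcal U\cap\Gamma_{\mathbf N})$, a connected manifold of complex dimension $\sum_j(n-j+1)N_j$.

*Proof.* (a) Rationality and regularity follow from Eq. (8), because $M>0$. For the decay we show that $G=G[\psi_0gL_{\mathbf N}]$ satisfies

$$G_1=O(1/r),\qquad G(k)=I+O(1/r)\quad(k\text{ real}).\tag{10}$$

All the lattices $\psi_0gL_{\mathbf N}$ lie between $z^{N_1}\Lambda_0$ and $z^{-N_1}\Lambda_0$, and are points of one Grassmannian. By Eq. (4), $G$ depends smoothly on the point. The matrix $g$ commutes with $\psi_0$ and fixes $\Lambda_0$. So it suffices to show that $\psi_0\ell_N$ is within $O(1/r)$ of $\ell_0$.

Modulo $z^N\mathbb C[[z]]$, the space $\ell_N$ is spanned by $z^{-N+2q}$, $0\le q<N$. Put $w=x+2it$ and $s=wz$. Then $\psi_0=e^s(1+O(r^{-2}))$ modulo $s^{2N}$.

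The coefficient of $s^p$ in $e^ss^{-N+2q}$ is $1/(p+a_q)!$, where $a_q=N-2q$. Consider the matrix of these numbers for $0\le p,q<N$. Multiplying column $q$ by $(N-1+a_q)!$ turns its entry in row $p$ into a monic polynomial in $a_q$ of degree $N-1-p$. The determinant is therefore a non-zero Vandermonde determinant.

Hence, for large $r$, the space $\psi_0\ell_N$ has, modulo $z^N\mathbb C[[z]]$, a basis $s^p+\sum_{m<0}c_{pm}s^m$, $0\le p<N$, with bounded $c_{pm}$. Dividing by $w^p$ gives $z^p+O(1/r)$, which proves (10).

(b) Suppose two of the solutions coincide. Their factors satisfy $G'\psi_0=G\psi_0C(k)$ with $C$ independent of $x$ and $t$. For real $k$ the matrix $\psi_0$ is unitary, so $\|C-I\|=\|G^{-1}G'-I\|$. By (10) the right side tends to zero. Thus $G'=G$ and $gL_{\mathbf N}=g'L_{\mathbf N'}$. Lemma 4 gives $\mathbf N=\mathbf N'$, and so $g^{-1}g'\in\Gamma_{\mathbf N}$. The converse is immediate.

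The group $\mathcal G$ is connected and acts through a finite-dimensional quotient. By (9), the dimension of the orbit is $\sum_{i,j}\max(N_i,N_j)$.

(c) Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and let $L^\vee$ be the dual of $L$ with respect to the form $u^TJv$. Uniqueness in Lemma 1 gives $G[L^\vee]=J^{-1}(G[L]^T)^{-1}J$. The $12$ block of its coefficient of $1/k$ is the transpose of that of $G[L]$.

Under (7), the form on vectors $f,h$ is $-2\mu/z$ times the odd part of $f(-z)^Th(z)$, and $\mu$ is a unit of $\mathcal O$. Hence $L_{\mathbf N}^\vee=L_{\mathbf N}$ and $(\psi_0gL_{\mathbf N})^\vee=\psi_0(g^*)^{-1}L_{\mathbf N}$. Therefore

$$\Phi_{\mathbf N,g}^T=\Phi_{\mathbf N,(g^*)^{-1}}.$$

By (b), the wave is symmetric exactly when $h=g^*g\in\Gamma_{\mathbf N}$.

In that case $h(0)$ is symmetric and block diagonal, with one block for each value among the $N_j$. Write $h(0)=s_0^Ts_0$ with $s_0$ of the same block form, and replace $g$ by $gs_0^{-1}$. Now $h(0)=I$. The binomial series for $h^{-1/2}$ lies in $\Gamma_{\mathbf N}$ and is fixed by $*$. Thus $gh^{-1/2}\in\mathcal U$ gives the same wave.

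The Lie algebra of $\mathcal U$ is defined by $X_{ji}(z)=-X_{ij}(-z)$. In it, (9) imposes $N_i$ conditions for each pair $i<j$, and $N_j$ conditions on each diagonal entry. This gives the dimension. Finally, $\mathcal U$ has two components, and $\mathrm{diag}(-1,1,\dots,1)\in\Gamma_{\mathbf N}$ lies in the second, so the quotient is connected. ∎

### III.B Arbitrary background: completeness

Let $\Phi$ solve Eq. (1) for $x>\rho$ and $t$ in an open interval. We call it *meromorphic at infinity* if it extends to complex $|x|>\rho$ as a smooth function of $(x,t)$ that is holomorphic in $x$, and whose Laurent series contains no power of $x$ above a fixed one.

This holds on a suitable interval whenever the entries of $\Phi$ are quotients of polynomials in $x$ with coefficients smooth in $t$. In particular, it holds for all rational solutions, with or without time-dependent phase factors.

**Theorem 2.** Let $\Phi$ be an $n\times n$ solution of Eq. (1) that is meromorphic at infinity. Then there are constant unitary matrices $W_1,W_2$ and distinct numbers $k_j>0$ such that

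$$W_1\Phi W_2=\bigoplus_jk_je^{2ik_j^2t}\,\Phi_{\mathbf N^{(j)},g_j}(k_jx,k_j^2t)\ \oplus\ 0,\tag{11}$$

where the zero block may be absent. If $\Phi$ is symmetric, one can take $W_2=W_1^T$, and then all blocks are symmetric.

The proof is in Appendix II. Conversely, every expression (11) is a solution.

Thus Eq. (1) has no singular or unbounded rational solutions. Each rational solution approaches its background in every direction of the $(x,t)$-plane.

In the spinor case, the background has non-zero spin density exactly when its two singular values differ. Equation (11) then has two scalar blocks. So on a magnetized background every rational solution is a spin rotation of two uncoupled scalar waves, one of which may vanish.

### III.C Spinor normal form and reducibility

It remains to treat symmetric $2\times2$ waves on the background $I$. As in Ref. [16], a wave is *reducible* if a constant unitary transformation makes it diagonal. For constant unitary $W$, uniqueness in Lemma 1 gives

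$$W\Phi_{\mathbf N,g}W^\dagger=\Phi_{\mathbf N,Wg}.\tag{12}$$

Waves of different orders are therefore inequivalent. Let $T(\theta)=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$.

**Theorem 3.** Each spinor rogue wave of order $(N_1,N_2)$ is obtained from exactly one matrix

$$g=T(\theta)\,e^{X(z)},\qquad X(z)=\begin{pmatrix}a(z)&c(z)\\-c(-z)&d(z)\end{pmatrix},\tag{13}$$

whose data are complex and are restricted as follows:

- $a$ and $d$ are odd polynomials of degrees below $2N_1$ and $2N_2$, respectively;
- $c$ is a combination of the powers $z^m$, $m\ge1$, that do not belong to $z^{N_1-N_2}\mathcal O+z^{N_1+N_2+1}\mathcal O$;
- $\theta\in\mathbb C/\pi\mathbb Z$ if $N_1>N_2$, and $\theta=0$ if $N_1=N_2$.

For $N_1>N_2$, the wave is reducible if and only if $\theta$ is real and $c=0$. For $N_1=N_2$, it is reducible if and only if one real rotation diagonalizes $X(z)$ for all $z$.

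*Proof.* By Theorem 1 we need one representative of each coset of $\mathcal U\cap\Gamma_{\mathbf N}$ in $\mathcal U$. The value $g(0)$ lies in $O_2(\mathbb C)$. The values at $z=0$ of elements of $\mathcal U\cap\Gamma_{\mathbf N}$ belong to that subgroup themselves. They are the diagonal sign matrices if $N_1>N_2$, and all of $O_2(\mathbb C)$ otherwise. This fixes $\theta$ and reduces the problem to $g(0)=I$.

In each degree $m\ge1$, the matrices $X$ in (13) form a complement of $\mathcal A_{\mathbf N}$ within the Lie algebra of $\mathcal U$. Suppose $g=e^X(I+Yz^m+\cdots)$, where $X$ has degree below $m$. Split $Yz^m$ into its two components. Add one to $X$, and remove the other by right multiplication with an element of $\mathcal U\cap\Gamma_{\mathbf N}$. This raises $m$. The process ends because $\mathcal A_{\mathbf N}$ contains all series divisible by $z^{2N_1}$.

If $e^{-X}e^{X'}\in\Gamma_{\mathbf N}$, the lowest term of $X'-X$ lies in both complementary spaces. Hence $X=X'$.

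Now let $\Phi$ be reducible. Since $\Phi\to I$, we may write $\Phi=W\mathrm{diag}(q_1,q_2)W^\dagger$ with $q_j\to1$. If $q_1\not\equiv q_2$, the orthogonal projectors onto the columns of $W$ are symmetric, hence real. So in all cases $W$ can be taken to be a real rotation.

By Theorem 2 and the preceding argument for $n=1$, the $q_j$ come from series $e^{a}$ and $e^{d}$ as in (13). By Eq. (12), $g=W\mathrm{diag}(e^a,e^d)$ represents $\Phi$. If $N_1=N_2$, so does $gW^{-1}$. Uniqueness of (13) gives the stated conditions. Their sufficiency follows from Eq. (12). ∎

**Additional remarks.** The family of order $(N_1,N_2)$ has real dimension $4N_1+2N_2$. For $N_1\ge1$ its reducible members form a subset of dimension $2N_1+2N_2+1$. Irreducibility is therefore generic in every nontrivial order. Table I lists the first cases.

| Order | Real dimension | Dimension of reducible subset | Maximal density | Classes of Ref. [16] |
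|---|---|---|---|---|
| $(1,0)$ | 4 | 3 | 10 | B (reducible), D (irreducible) |
| $(1,1)$ | 6 | 5 | 18 | A (reducible subset only) |
| $(2,0)$ | 8 | 5 | 26 | none |
| $(2,1)$ | 10 | 7 | 34 | none |
| $(2,2)$ | 12 | 9 | 50 | none |

*Table I. The lowest spinor families on the background $I$, whose density is 2. The dimensions include translations and the spin rotation.*

## IV. Rogue-wave solutions

When $N_1=1$, all poles in Eq. (8) are simple. Then $\Phi=-I-4P_{12}$, where $P$ is the orthogonal projector onto the span of the residues. We continue to write $w=x+2it$.

**Order $(1,0)$.** The coefficient of $a(z)$ is a translation and $\mathrm{Re}\,\theta$ is a spin rotation, so we set both to zero. Let $v,u$ be the columns of $T(\theta)$. The residues span the vectors $((1+2w)v,(1-2w)v)$ and $(u,-u)$.

With $C=\cosh(2\,\mathrm{Im}\,\theta)$, $S=\sinh(2\,\mathrm{Im}\,\theta)$ and $\Delta=4x^2+16t^2+C^2$, one finds

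$$\phi_{\pm1}=1-\frac{2(C\pm1)(C\pm4it)}{\Delta},\qquad\phi_0=\frac{4iSx}{\Delta}.$$

For $S=0$ this is class B of Ref. [16]. For $S\ne0$ it is their class D, with $\sec2\eta=C$. These two classes therefore exhaust the order $(1,0)$.

**Order $(1,1)$.** Here $g=e^{zZ}$, with $Z$ any complex symmetric matrix. Put $A=wI+Z$. The residues span the columns of $\binom{I+2A}{I-2A}$, and

$$\Phi=I-2(I+2A)(I+4A^\dagger A)^{-1}-2(I-2A^\dagger)(I+4AA^\dagger)^{-1}.\tag{14}$$

This is a Peregrine soliton with a matrix in place of its center. It is reducible exactly when $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$ commute, and that case is class A. All other $Z$ give irreducible waves that are absent from Ref. [16].

For example, let $Z=\frac\gamma2\left(\begin{smallmatrix}1&i\\i&-1\end{smallmatrix}\right)$ with $\gamma>0$. With $p=1+4|w|^2$, Eq. (14) becomes

$$\Phi=I-\frac{4}{p^2+4\gamma^2}\Big\{\big[(1+4it)p+2\gamma^2\big]I+(1-2\bar w)^2Z-(1+2w)^2Z^\dagger\Big\}.$$

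**Peak heights.** The scalar height $2N+1$ extends to all singular values together.

**Theorem 4.** At every point, the singular values $s_1\ge\dots\ge s_n$ of $\Phi_{\mathbf N,g}$ satisfy

$$s_1+\dots+s_p\le\sum_{j\le p}(2N_j+1),\qquad p=1,\dots,n.$$

For $g=I$, all these are equalities at the origin. In the spinor case this gives the sharp density bound

$$|\phi_1|^2+2|\phi_0|^2+|\phi_{-1}|^2\le(2N_1+1)^2+(2N_2+1)^2.$$

*Proof.* The sublattice $L^-=g\bigoplus_jz^{N_j}\mathbb C[[z]]$ of $L=gL_{\mathbf N}$ is invariant under $U_0$, and $\psi_0L^-=L^-$. By Lemma 3 with $R=U_0$, it dresses $I$ to a unitary matrix $\Phi^-$.

Put $L'=G[L^-]\psi_0L$. Then $G[\psi_0L]=G[L']\,G[L^-]$ and $L'/\Lambda_0\cong\bigoplus\mathcal O/(k-i)^{N_j}$. Lemma 1(a) gives

$$\Phi_{\mathbf N,g}=\Phi^-+4\sum_m(P_m)_{12}.$$

The block $(P_m)_{12}=(P_m-\frac12I)_{12}$ has norm at most $\frac12$ and rank at most $\#\{j:N_j\ge m\}$. The sum of the $p$ largest singular values is a norm (the Ky Fan norm [25]). It is therefore at most

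$$p+2\sum_m\min\big(p,\#\{j:N_j\ge m\}\big)=\sum_{j\le p}(2N_j+1).$$

The density bound follows because $s\mapsto s^2$ is convex and increasing for $s\ge0$.

For $g=I$ the solution is diagonal, so consider a single $\ell_N$. Let $P_\pm$ project onto $(1,\pm1)^T$. By (7), $G[\ell_N]=b^mP_++b^{-m}P_-$, with $m=N/2$ for even $N$ and $m=-(N+1)/2$ for odd $N$. The value at the origin is thus $1+4m=(-1)^N(2N+1)$. ∎

**Spin state.** Equations (5) and (10) give, for every $\Phi=\Phi_{\mathbf N,g}$ and every $t$,

$$\int_{\mathbb R}(\Phi\Phi^\dagger-I)\,dx=0.$$

The integral converges absolutely, since its integrand is the derivative of a rational function vanishing at infinity. Its trace is the excess particle number, and its components along the Pauli matrices are the total spin. Both vanish in every order. By Eq. (11), a rational wave also adds no spin to a magnetized background.

## V. Concluding remarks

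The rational solutions of the spinor model are now completely classified. They decouple unless the background is a non-zero multiple of a unitary matrix. In that case they are the waves (8) with the unique parameters (13). The constraint imposed in Ref. [16] is therefore exactly the condition under which irreducible rational rogue waves exist.

The results concern rational solutions only. They do not classify solitons or mixed rational-exponential solutions on magnetized backgrounds, and they do not cover backgrounds with several wave numbers. We have also not shown that every solution localized in both $x$ and $t$ is rational. Individual members of our families can be produced by known Darboux methods; what is claimed here is the completeness, the unique parametrization and their consequences.

## Appendix I: Properties of the dressing

**Proof of Lemma 1.** A dressing factor that fixes $\Lambda_0$ is regular and invertible at $i$. By symmetry it is regular at $-i$, so it equals $I$. This proves uniqueness and the formula with $b^m$. For existence we may then assume $L\supset\Lambda_0$.

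Let $P$ be the orthogonal projector onto $\{v\in\mathbb C^{2n}:v/(k-i)\in L\}$. The factor $I+(b-1)P$ maps $L$ to a lattice containing $\Lambda_0$. The new quotient is the old one divided by the kernel of $k-i$, so each positive $N_j$ drops by one. Iteration proves existence and (a).

For (b), $G=G[L]$ is regular at $i$, so $G^{-1}$ has no pole at $-i$. The columns of $G^{-1}$ lie in $L$. Hence $G^{-1}=I+FC$ with $C$ constant, and $G=I+C^\dagger F^\dagger$ for real $k$.

The function $GF$ is holomorphic in the upper half-plane, and both $GF$ and $F$ equal $F_0/k+O(k^{-2})$ at infinity. Closing the contour gives

$$C^\dagger\,\frac1{2\pi}\int_{\mathbb R}F^\dagger F\,dk=\frac1{2\pi}\int_{\mathbb R}(GF-F)\,dk=-iF_0.$$

The Gram matrix on the left is positive definite, and a residue calculation shows that it equals $M$. Thus $C=iM^{-1}F_0^\dagger$. ∎

**Proof of Lemma 2.** By Eq. (4), $G$ is smooth in $x$ and $t$. The matrix $G\psi$ maps the fixed lattice $L$ onto $\Lambda_0$. Its logarithmic derivatives

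$$\tilde U=G_xG^{-1}+GUG^{-1},\qquad\tilde V=G_tG^{-1}+GVG^{-1}$$

are therefore regular at $i$, and by symmetry at $-i$. So they are polynomials in $k$.

Expanding at infinity gives $\tilde U=-ik\sigma+\tilde Q$ with $\tilde Q=Q+i[\sigma,G_1]$. Since $G_1^\dagger=-G_1$, this is the matrix $Q$ built from $\tilde\Phi$. The block-diagonal part of the $1/k$ term of $G_x=\tilde UG-GU$, together with the formula for $\tilde Q$, gives

$$-2\,\partial_xG_1=i\sigma\big[(\tilde Q-Q)_x-\tilde Q^2+Q^2\big].$$

Its $11$ block is Eq. (5). Finally,

$$\tilde V-2k\tilde U=-2\,\partial_xG_1+i\sigma(Q_x-Q^2-I)=i\sigma(\tilde Q_x-\tilde Q^2-I),$$

which is the form required by Eq. (3). ∎

**Proof of Lemma 3.** By Eq. (6), $R(x,t)$ maps $\psi L$ into itself. Hence $\tilde R=GRG^{-1}$ is regular at $i$, and by symmetry at $-i$. So $\tilde R=-ik\sigma+C(x,t)$.

The identity $\tilde R^2=z^2I$ shows that $C$ is block off-diagonal and $C^2=-I$. The term linear in $k$ of $\tilde R_x=[\tilde U,\tilde R]$ gives $C=\tilde Q$. Thus $\tilde R=\tilde U$, the matrix $\tilde\Phi$ is unitary, and $\tilde U_x=0$. Then $\tilde V=2k\tilde U$, so $\tilde U_t=[\tilde V,\tilde U]=0$. ∎

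## Appendix II: Proof of Theorem 2

It suffices to prove Eq. (11) for large $x$ and for $t$ near an arbitrary time $t_0$. Indeed, $\Phi$ is analytic in $x$ and the right side of (11) is real-analytic, so the local identities agree on overlaps. We therefore increase $\rho$ and shrink the time interval freely.

For complex $x$, replace $\Phi^\dagger$ by $\Phi^\sharp(x,t)=\Phi(\bar x,t)^\dagger$. By analytic continuation, the pair (3) remains compatible.

**Step 1: the background.** Suppose the highest term of $\Phi$ is $B(t)x^m$ with $m\ge1$. The coefficient of $x^{3m}$ in Eq. (1) gives $BB^\dagger B=0$, so $B=0$. Hence

$$\Phi=B(t)+B_1(t)/x+\cdots,\qquad iB_t+2BB^\dagger B=0.$$

It follows that $BB^\dagger$ is constant and $B(t)=e^{2itBB^\dagger}B_0$. Apply the singular value decomposition to $B_0$, or Takagi's factorization [25] in the symmetric case. We may then assume $B=\bigoplus_jk_je^{2ik_j^2t}I_{n_j}$ with distinct $k_j\ge0$.

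**Step 2: the monodromy is trivial.** Let $\mathcal M(k)$ be the monodromy of $\psi_x=U\psi$ around a fixed large circle, at time $t_0$. It is an entire function of exponential type. We estimate it on the four rays $k^2=\pm i|k|^2$. Take the upper sign; for the lower sign, reverse the direction of time.

Fix a small $h>0$. For $x$ near the circle, solve

$$m_t=V_{21}+V_{22}m-mV_{11}-mV_{12}m,\qquad m(x,t_0-h)=0.$$

Here $V_{22}m-mV_{11}=-4|k|^2m+O(|m|)$, while $V_{12}$ and $V_{21}$ are $O(k)$. For large $|k|$, the solution therefore exists up to $t_0$ and is $O(1/k)$. It is holomorphic and single-valued in $x$.

Consider the defect in the corresponding $x$-equation,

$$\delta=m_x-(U_{21}+U_{22}m-mU_{11}-mU_{12}m).$$

Compatibility of (3) gives

$$\delta_t=(V_{22}-mV_{12})\delta-\delta(V_{11}+V_{12}m).$$

Initially $\delta=O(1)$, so $\delta(x,t_0)=O(e^{-3h|k|^2})$. Exchanging the two blocks and integrating backward from $t_0+h$ gives a matrix $\tilde m$ with the same estimates.

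At time $t_0$ put $\psi=\left(\begin{smallmatrix}I&\tilde m\\ m&I\end{smallmatrix}\right)\chi$. Then

$$\chi_x=\Big[\mathrm{diag}\big(-ik+\Phi m,\ ik-\Phi^\sharp\tilde m\big)+O(e^{-3h|k|^2})\Big]\chi.$$

The block-diagonal system has monodromy $I+O(1/k)$, because $e^{\pm ikx}$ is single-valued. The remainder changes the monodromy by $O(e^{C|k|-3h|k|^2})$.

Thus $\mathcal M\to I$ along all four rays. The Phragmén-Lindelöf theorem in the four sectors, followed by Liouville's theorem, gives $\mathcal M\equiv I$. All solutions are therefore single-valued on $|x|>\rho$.

**Step 3: flat projectors.** We use the roughness theorem for exponential dichotomies [26, Lecture 4] in the following form.

Let the constant matrix $A_0$ have no eigenvalue with real part $\gamma$, and let $\eta=\sup_{y\in\mathbb R}\|A(y)-A_0\|$ be small enough. Among the solutions of $\psi'=A\psi$, consider those for which $e^{-\gamma y}\psi$ is bounded as $y\to+\infty$, and those for which it is bounded as $y\to-\infty$. These two subspaces are complementary. The projector onto the first along the second is, uniformly in $y$, within $O(\eta)$ of the spectral projector of $A_0$ for the eigenvalues with real part below $\gamma$. It is given by a convergent iteration, so it is holomorphic in any parameter on which $A$ depends holomorphically.

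For a system $\psi_x=A\psi$, call a projector $\Pi(x)$ *flat* if it is holomorphic for large $|x|$ and at $\infty$, and satisfies $\Pi_x=[A,\Pi]$.

**Lemma 5.** Let $\Pi^0$ be the spectral projector of a matrix $A_0$ for some group of its eigenvalues. There are $\varepsilon,C>0$, depending only on $A_0$, such that the following holds for every $\rho>0$.

Let $A$ be holomorphic on $|x|\ge\rho$ and at $\infty$, with $\eta=\sup\|A-A_0\|\le\varepsilon$. Suppose all solutions of $\psi_x=A\psi$ are single-valued. Then there is exactly one flat projector whose value at $\infty$ is the spectral projector of $A(\infty)$ for the corresponding group of eigenvalues. It satisfies $\|\Pi-\Pi^0\|\le C\eta$ for $|x|\ge2\rho$, and it depends holomorphically on parameters.

*Proof.* For uniqueness, let $\Pi$ and $\Pi'$ be two such projectors, and put $Y=\Pi(I-\Pi')$. If $Y\ne0$, its first non-zero coefficient at $\infty$ commutes with $A(\infty)$, because $Y_x=[A,Y]$. That coefficient also maps one spectral subspace of $A(\infty)$ into the complementary one, so it vanishes. Thus $Y=0$. Likewise $(I-\Pi)\Pi'=0$, and so $\Pi=\Pi'$.

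For existence, choose a unit complex number $e$ such that distinct eigenvalues of $eA_0$ have distinct real parts. Fix $\gamma$ in a gap between these real parts. Apply the roughness theorem on each line $x_0+e\mathbb R$ that misses $|x|<\rho$.

Since $A$ is bounded, transport between two parallel rays is bounded. Since solutions are single-valued, the two subspaces of solutions are then the same for all these lines, on both sides of the disc. They define a single-valued solution of $P_x=[A,P]$.

This $P$ is bounded outside a strip of width $2\rho$. By transport over a bounded distance, it is bounded inside the strip as well. Hence it is holomorphic at $\infty$. The roughness theorem on distant lines, with $A(\infty)$ in place of $A_0$, identifies its value there.

The projectors for different gaps are nested, and sums of their successive differences give $\Pi$. Finally, choose two nearly perpendicular admissible directions $e$. Every point with $|x|\ge2\rho$ lies on an admissible line in one of them. By uniqueness, the estimate holds at all such points. ∎

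By Step 2, Lemma 5 applies to $U$ for each $k$, with $\rho$ large. Each group of eigenvalues of $U(\infty)$ thus has a flat projector. It is holomorphic in $k$ as long as the group stays apart from the other eigenvalues.

Uniqueness has two further consequences. First, transport in $t$ is holomorphic at $x=\infty$, maps flat projectors to flat projectors, and conjugates $U(\infty,t_0)$ into $U(\infty,t)$. Hence $\Pi_t=[V,\Pi]$. Second, if $\Pi(\cdot,\bar k)$ belongs to the eigenvalues $s$, then $\Pi(\bar x,\bar k)^\dagger$ is the flat projector at $k$ for the eigenvalues $-\bar s$.

**Step 4: decoupling.** Let $E_j$ be the coordinate projector onto block $j$ of $B$, and put $\Pi_j^0=\mathrm{diag}(E_j,E_j)$. On the range of $\Pi_j^0$ one has $U(\infty)^2=-(k^2+k_j^2)$. Different blocks never share an eigenvalue, so the flat projector $\Pi_j$ with value $\Pi_j^0$ is entire in $k$. We show that it is bounded.

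For large $|k|$, apply Lemma 5 in the variable $kx$, with $A_0=-i\sigma$. The flat projector for the eigenvalues near $-ik$ is

$$P=\mathrm{diag}(I,0)+O(1/k),\tag{15}$$

uniformly for $|x|\ge2\rho$. Its range is a graph $\psi_2=m\psi_1$, where $m$ is holomorphic at $k=\infty$ and satisfies $m_x=-\Phi^\sharp+2ikm-m\Phi m$. Hence $m=\Phi^\sharp/(2ik)+O(k^{-2})$.

On this range, the function $y=e^{ikx}\psi_1$ satisfies

$$\frac{dy}{d\xi}=\big(\Phi\Phi^\sharp+O(1/k)\big)y,\qquad\xi=\frac{x}{2ik}.$$

Its solutions are single-valued. Its coefficient is within $\varepsilon$ of $BB^\dagger$ once $|x|$ and $|k|$ exceed fixed thresholds. Lemma 5 gives a uniformly bounded flat projector for the eigenvalues near $k_j^2$. The same argument works on the kernel of $P$, with $B^\dagger B$.

Together these two projectors form a flat projector with value $\Pi_j^0$ at $\infty$. By uniqueness it is $\Pi_j$. So, for large $|x|$, $\Pi_j$ is bounded in $k$, and hence independent of $k$.

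Flatness now gives $[\sigma,\Pi_j]=0$ and $\partial_x\Pi_j=[Q,\Pi_j]$. The left side of the last equation is block diagonal and the right side is block off-diagonal, so both vanish. Therefore $\Pi_j=\Pi_j^0$ commutes with $Q$, and $\Phi$ splits into the blocks of $B$. From now on we treat one block.

**Step 5: the branch points are at most poles.** Fix a large real $x_0$.

*Zero background.* Here $Q=O(1/x)$, and $P$ is holomorphic for $k\neq0$. For small $|k|$ and a large constant $C_1$, apply Lemma 5 in the variable $kx$ on $|x|\ge C_1/|k|$. It bounds $P$ at $x=2C_1/|k|$.

Between this point and $x_0$, the matrix $xU$ is bounded. Gronwall's inequality in $\log x$ gives $\|P(x_0,k)\|\le|k|^{-C}$. So $P$ has at most a pole at $k=0$. For real $k\ne0$ it is an orthogonal projector, so there is no pole.

By (15) and Liouville's theorem, $P=\mathrm{diag}(I,0)$ for all large real $x_0$. Flatness gives $Q=0$.

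*Non-zero background.* Rescale and pass to Eq. (2), so that $B=I$. For $k\neq\pm i$, let $\Pi_\pm$ be the flat projectors for the eigenvalues $\pm z$, and put

$$R=z(\Pi_+-\Pi_-).$$

This matrix does not depend on the sign of $z$ and is holomorphic for $k\ne\pm i$. By Step 3 it satisfies Eq. (6) for real $x$. By (15), $R=-ik\sigma+O(1)$ at infinity.

Eliminating $\psi_2$ from the $x$-equation, we find that $y=\psi_1$ satisfies

$$y_{xx}=(z^2+u)y+vy_x,\qquad v=\Phi_x\Phi^{-1},\quad u=I-\Phi\Phi^\sharp+ikv.$$

The change from $\psi$ to $(y,y_x)$ is holomorphic and invertible at $x=\infty$, uniformly for bounded $k$. We have $v=O(x^{-2})$ and $u=-K/x+O(x^{-2})$, where $K=B_1+B_1^\dagger$.

Near $x=\infty$ the range of $\Pi_+$ is a graph $y_x=my$, with $m(\infty)=zI$ and $m_x+m^2=z^2+u+vm$. Hence

$$m=zI-\frac{K}{2zx}+O(x^{-2}).$$

After the factor $e^{zx}$ is removed, the system $y_x=my$ has a Fuchsian singularity at $\infty$. The eigenvalues of its monodromy are $e^{-\pi i\kappa/z}$, where $\kappa$ runs over the eigenvalues of $K$. By Step 2 they equal $1$ for every $z\neq0$. Since $K$ is Hermitian, $K=0$. Thus $u$ and $v$ are both $O(x^{-2})$.

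Now let $k$ be close to $i$. In the variable $zx$, the vector $(y,y_x/z)$ has the coefficient matrix

$$\begin{pmatrix}0&I\\ I+u/z^2&v/z\end{pmatrix}.$$

For $|x|\ge C_1/|z|$, with $C_1$ large, this is within $\varepsilon$ of $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Lemma 5 bounds $\Pi_\pm$ in these variables at $x=2C_1/|z|$.

At that point these variables are comparable to $(y,xy_x)$. In the variable $\log x$, the latter vector has the coefficient matrix

$$\begin{pmatrix}0&I\\ x^2(z^2+u)&I+xv\end{pmatrix},$$

which is bounded for $x_0\le x\le2C_1/|z|$. Gronwall's inequality gives $\|R(x_0,t,k)\|\le|z|^{-C}$. So $R$ has at most a pole at $i$, and by symmetry at $-i$. It is rational in $k$ and satisfies the hypotheses of Lemma 3.

**Step 6: removing the dressing.** Take $(x_0,t_0)$ as base point. Since $R^2=z^2I$, letting $z$ act as $R(x_0,t_0)$ makes $\mathcal K^{2n}$ an $n$-dimensional vector space over $\mathbb C((z))$. By Lemma 4,

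$$\Lambda_0=\bigoplus_j\ell_{N_j}e_j.$$

The lattice $\Lambda_\infty=\bigoplus_j\mathbb C[[z]]e_j$ is invariant under $R$. Let $G=G[\psi\Lambda_\infty]$ and $G^0=G(x_0,t_0)$. By Lemma 3, the dressing of $\Phi$ by $\Lambda_\infty$ is a constant unitary matrix $\tilde\Phi$, and $GRG^{-1}=\tilde U$.

The normalized fundamental solution for $\tilde\Phi$ is $\tilde\psi=G\psi(G^0)^{-1}$. For $L=G^0\Lambda_0$ we have $\tilde\psi L=G\Lambda_0$, so $G[\tilde\psi L]=G^{-1}$. Hence $\Phi$ is the dressing of $\tilde\Phi$ by $L$.

With $z$ acting as $\tilde U$, we have $L=\bigoplus\ell_{N_j}G^0e_j$. The vectors $G^0e_j$ form a $\mathbb C[[z]]$-basis of $G^0\Lambda_\infty=\Lambda_0$. Conjugation by $\mathrm{diag}(I,\tilde\Phi)$ turns $\tilde U$ into $U_0$, and $L$ into $gL_{\mathbf N}$ for some $g\in\mathcal G$. Absorbing the factor $e^{-z(x_0+2kt_0)}$ into $g$ moves the base point to the origin. We obtain

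$$\Phi\,\tilde\Phi^{-1}=\Phi_{\mathbf N,g}.$$

Both $\Phi$ and $\Phi_{\mathbf N,g}$ tend to $I$ as $x\to\infty$, so $\tilde\Phi=I$. Together with Steps 1, 4 and 5, this proves Eq. (11). ∎
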